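\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}

\title[Subfields of generic Calabi--Yau function fields]
{On subfields of the function field of a generic Calabi--Yau hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the generic hypersurface of degree $n+2$ in $\bP^{n+1}$, $n\geq 2$, over the field of its coefficients. We prove that a dominant rational map from $X$, defined over this field, is birational or has rationally connected target. We deduce that in every dimension $\geq 3$ there are complex varieties of Kodaira dimension one all of whose non-birational rational images are rationally connected. We also reduce the same problem for very general complex Calabi--Yau hypersurfaces of any dimension to the quartic surface. The proofs use valuations, monodromy and Hodge theory.
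\end{abstract}
\maketitle

By the theorems of L\"uroth and Castelnuovo, every field between $\bC$ and $\bC(x,y)$ is rational. Lee and Pirola \cite{LP} proved that the same is true of the proper subfields of the function field of a very general surface of degree $\geq5$ in $\bP^3$. In higher dimension rationality has to be replaced by rational connectedness; see \cite{GP} and \cite{LLZ} for hypersurfaces of general type. Lee and Pirola leave open the cases of Kodaira dimension $0$ and $1$, and they single out the quartic surface. These cases are the subject of this paper. Their main difficulty is that the canonical volume no longer bounds the degree of a map.

Let $K_n=\bC(a_I)$ be the field generated by the indeterminate coefficients of a form $\sum a_Iz^I$ of degree $n+2$ in $z_0,\dots,z_{n+1}$. This form defines the \emph{generic Calabi--Yau hypersurface} $X_n\subset\bP^{n+1}_{K_n}$. We prove:

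\begin{theorem}\label{main}
Let $n\geq2$.
\begin{enumerate}
\item Let $k$ be $K_n$, or any field in which $K_n$ is algebraically closed. Let $f:(X_n)_k\dashrightarrow Y$ be a dominant rational map over $k$ to a smooth projective variety. Then $f$ is birational, or $Y$ is geometrically rationally connected.
\item Let $X\subset\bP^{n+1}\times\bP^1$ be a very general complex hypersurface of bidegree $(n+2,b)$ with $b\geq3$, so that $X$ has Kodaira dimension $1$. Let $f:X\dashrightarrow Y$ be a dominant rational map to a smooth complex projective variety. Then $f$ is birational, or $Y$ is rationally connected.
\end{enumerate}
\end{theorem}

For the quartic surface this has the following algebraic form.

\begin{theorem}
Every field $L$ with $K_2\subsetneq L\subsetneq K_2(X_2)$ is the function field of a conic or of a geometrically rational surface over $K_2$.
\end{theorem}

Part (2) has no analogue in dimension two, because every elliptic surface has rational self-maps of degree $>1$. We know of no earlier variety of Kodaira dimension $1$ with the property in (2).

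Part (1) also determines some sets of rational points. Ma \cite{Ma} showed that the marked points are the only rational points of a generic marked hypersurface of dimension $n$ and degree $d$ when $n=2$, $d\geq5$, or $n\geq3$, $d\geq2n$. We reach the quartic surface and the quintic threefold, with one marked point.

\begin{corollary}\label{points}
If $n+2$ is $4$ or a prime $\geq5$, then the tautological point is the only point of $X_n$ over the field $K_n(X_n)$.
\end{corollary}

We stress that (1) concerns maps defined over $k$. We do not prove it for $k=\overline{K}_n$, that is, for a very general complex Calabi--Yau hypersurface. We show instead that this stronger statement depends only on the case of surfaces.

\begin{theorem}\label{reduction}
Assume that every non-birational rational image of a very general complex quartic surface is rational. Then for every $n\geq2$, every non-birational rational image of a very general complex hypersurface of degree $n+2$ in $\bP^{n+1}$ is rationally connected.
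\end{theorem}

The closest earlier work concerns the conjecture that a very general K3 surface has no rational self-map of degree $>1$ (see \cite{De}). Chen presented a proof in the preprint \cite{C1}, and passed from there to self-maps of Calabi--Yau complete intersections by induction on the dimension \cite{C2}. Karzhemanov and Konovalov \cite{KK} state the corresponding result for maps between K3 surfaces, which would give the hypothesis of Theorem~\ref{reduction}. However, the question on self-maps is posed as open in \cite[Problem~8]{Pr}, and we use none of these results.

Our method is the following. It suffices to study subfields to which the holomorphic volume form descends. When the hypersurface breaks into two components, the logarithmic poles of this form make up a segment of valuations. This is the essential skeleton of \cite{KS} and \cite{MN}. The idea of applying such degenerations, and their components of discrepancy zero, to rational maps is due to Chen. A self-map of the quartic acts on the segment by a piecewise affine map with integer coefficients. The new point is to take two \emph{Galois conjugate} quadrics as components. A parity argument then determines the slope at the midpoint, and integrality shows that the segment cannot be folded. In higher dimension, induction shows that a map is totally ramified along the double locus. This makes certain intersection numbers divisible by its degree, and the Picard--Lefschetz formula forces the degree to be one.

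All fields in this paper contain $\bC$.

\section{Volume subfields}

We write $\omega$ for the residue $n$-form of a hypersurface of degree $n+2$ in $\bP^{n+1}$. For $n\geq2$ the geometric Picard group of $X_n$ is generated by $\cO(1)$. A birational map between smooth Calabi--Yau hypersurfaces with this Picard group is an isomorphism in codimension one, hence a projective equivalence. By \cite{MM}, it follows that $X_n$ has no non-trivial birational automorphism over any extension of $K_n$.

\begin{definition}
Let $F$ be a function field of dimension $n$ over $k$, with a given non-zero form $\omega\in\Omega^n_{F/k}$. A volume subfield is a field $k\subset L\subset F$ such that $[F:L]$ is finite and $\omega\in\Omega^n_{L/k}$.
\end{definition}

Let $L\subset F$ be a volume subfield. Restrictions and extensions of divisorial valuations are divisorial. If $v$ is a divisorial valuation of $F/k$, with restriction $v'$ to $L$ and ramification index $\epsilon$, then
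\[1+\ord_v\omega=\epsilon\,(1+\ord_{v'}\omega).\]
So $v$ is a simple pole of $\omega$ if and only if $v'$ is. In that case
\begin{equation}\label{res}
\Res_v\omega=\epsilon\,\Res_{v'}\omega ,
\end{equation}
and the residue field of $v'$ is a volume subfield of the residue field of $v$.

\begin{lemma}\label{rigid}
Let $n\geq 2$, let $k\supset K_n$, and let $k_1$ be the algebraic closure of $K_n$ in $k$. Every volume subfield of $k(X_n)$ is obtained by extension of scalars from a volume subfield of $k_1(X_n)$.
\end{lemma}

\begin{proof}
Put $X=X_n$. A subfield of index $m$ is the function field of the image of the rational map $X\dashrightarrow{\rm Sym}^mX$ which sends a point to the fiber through it. It suffices to show that this map is defined over $\overline K_n$. After spreading out, we must show that it is constant in any family $f:X\times T\dashrightarrow\cY$ of volume subfields, where $T$ is a smooth curve over $\overline K_n$ and $\cY\to T$ is smooth and projective.

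View $\omega$ as an $n$-form on $X\times T$. Its trace is a regular $n$-form on $\cY$, so $f^*{\rm Tr}(\omega)$ is regular on $X\times T$. Since $H^0(X,\Omega^{n-1}_X)=0$, this form is $\omega$ times a function on $T$. Restricting to the fibers we see that the function is $m$. Thus $\omega$ descends to $\cY$, and so does its kernel, the foliation by the curves $\{x\}\times T$. Hence the fibers of $f(\cdot,\tau)$ do not depend on $\tau\in T$.
\end{proof}

We recall some results on a smooth projective variety $Y$.
\begin{enumerate}
\item[(a)] If $Y$ is not rationally connected, the base of its maximal rationally connected fibration has positive dimension and is not uniruled \cite{GHS}. If $Y$ is not uniruled, then $K_Y$ is pseudo-effective \cite{BDPP}.
\item[(b)] A pseudo-effective divisor has a decomposition $D=P_\sigma(D)+N_\sigma(D)$, where $P_\sigma(D)$ lies in the closed movable cone and $N_\sigma(D)\geq0$. For $R\geq0$ one has $N_\sigma(D+R)\leq N_\sigma(D)+R$. The numerical dimension $\kappa_\sigma(D)$ is invariant under surjective pull-back and does not drop when an effective divisor is added. It is zero exactly when $P_\sigma(D)\equiv0$ \cite[Chapters III and V]{Na}.
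\item[(c)] If $\kappa_\sigma(K_Y)=0$, then $Y$ is birational to a terminal projective variety with torsion canonical class \cite{Na}, \cite{Dr}.
\end{enumerate}

The next reduction is close to the arguments of \cite{KL} for finite quotients.

\begin{proposition}\label{RC}
Let $n\geq2$ and $k\supset K_n$. If $k(X_n)$ has no proper volume subfield, then every non-birational rational image of $X_n$ over $k$ is geometrically rationally connected.
\end{proposition}

\begin{proof}
Put $X=(X_n)_k$, and assume that $Y$ is an image which is not rationally connected. The fibration in (a) is defined over $k$, so we may assume that $p=\dim Y>0$ and that $K_Y$ is pseudo-effective. Resolve the map by $\pi:\tilde X\to X$ and $\tilde f:\tilde X\to Y$. The inclusion $\tilde f^*K_Y\subset\Omega^p_{\tilde X}$ gives $\cO_X(j)\subset\Omega^p_X$ with $j\geq0$. Hence $H^0(X,\Omega_X^p)\neq0$, and $p=n$.

By (b) we have $\kappa_\sigma(K_Y)=0$. So by (c), $Y$ has a non-zero $r$-canonical form for some $r$, and up to a constant its pull-back is $\omega^r$. Write $\omega=h\omega_0$, with $\omega_0$ a rational $n$-form on $Y$. Then $h^r\in k(Y)$, and $k(Y)(h)$ is a volume subfield, so it equals $k(X)$. Thus $k(X)/k(Y)$ is Galois. It is trivial because $X$ has no non-trivial birational automorphism.
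\end{proof}

\section{Degenerations to two components}\label{degen}

Let $n\geq2$. Let $A,B,G$ be forms of positive degree in $z_0,\dots,z_{n+1}$ over $k$, with $\deg A+\deg B=\deg G=n+2$. We assume that they define smooth hypersurfaces meeting transversally. Let $\Delta$ be a smooth curve with a $k$-point $o$, let $t$ be a local parameter at $o$, and let $\lambda$ be a function with a zero of order $e\geq1$ at $o$. We consider
\[\cX=\{AB=\lambda G\}\subset\bP^{n+1}\times\Delta,\qquad F=k(\cX),\qquad\Omega=\omega\wedge\frac{dt}{t}.\]
The fiber over $o$ is the union of $V_A=\{A=0\}$ and $V_B=\{B=0\}$. Their intersection $D$ is smooth and has trivial canonical bundle. In an affine chart meeting $D$ we write $x,y,g$ for $A,B,G$, so that $xy=\lambda g$.

The completed local ring of $\cX$ along $D$ is $k(D)[[x,y',t]]/(xy'-t^e)$, where $y'$ is $y$ times a unit. For $s\in[0,e]$ let $v_s$ be the monomial valuation with
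\[v_s(t)=1,\qquad v_s(x)=s,\qquad v_s(y)=e-s.\]
Thus $v_0=\ord_{V_B}$ and $v_e=\ord_{V_A}$. For $h\in F^*$, the function $s\mapsto v_s(h)$ is continuous and has finitely many affine pieces $js+c$, \emph{with $j,c\in\bZ$}.

If $s=i/r\in(0,e)$ in lowest terms, the residue field of $v_s$ is $k(D)(w)$, where $w=x^r/t^i$. If moreover $v_s(h)=0$ and $\bar h$ is the residue of $h$, then the right and left slopes of this function at $s$ are
\begin{equation}\label{slopes}
r\ord_{w=0}\bar h\qquad\text{and}\qquad-r\ord_{w=\infty}\bar h .
\end{equation}

\begin{lemma}\label{poles}
The divisorial valuations of $F/k$ which are positive on $t$ and are poles of $\Omega$ are, up to scaling, the $v_s$ with $s\in[0,e]\cap\bQ$. They are simple poles. There is a generator $\omega_D$ of $H^0(D,K_D)$ such that
\[\Res_{v_s}\Omega=\omega_D\wedge dw/w\qquad\text{for }0<s<e,\]
and the only poles of this residue are $w=0$ and $w=\infty$. For $s\in\{0,e\}$ the only pole of the residue is $D$.
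\end{lemma}

\begin{proof}
Near the special fiber, $\cX$ with the reduced divisor $\{tg=0\}$ is toroidal, and $\Omega/g$ generates its log canonical sheaf. So the poles in question are simple, and they are the toroidal valuations with $v(g)=0$. These are the $v_s$.

Along $D$ we have $\Omega=\omega_D\wedge dx/x\wedge dt/t$ to leading order, which gives the residue. The assertions on its poles hold because $D\times\{0,\infty\}\subset D\times\bP^1$, $D\subset V_A$ and $D\subset V_B$ are smooth divisors, so that no blow-up creates a new pole.
\end{proof}

\begin{proposition}\label{total}
Assume that $k(D)$ has no proper volume subfield and no non-trivial automorphism over $k$. Let $L\subset F$ be a volume subfield over $k(\Delta)$, of index $m$. Then:
\begin{enumerate}
\item $\ord_{V_A}$ is the only extension of its restriction to $L$, and it is unramified. So the residue field $L_A$ of the restriction has index $m$ in $k(V_A)$.
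\item The extension $k(V_A)/L_A$ has ramification index $m$ along $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
For rational $s,s'$ write $s\sim s'$ if $v_s|_L=v_{s'}|_L$. The form $\Omega$ descends to $L$. By Lemma~\ref{poles}, the extensions of $v_s|_L$ are therefore exactly the $v_{s'}$ with $s'\sim s$. In particular each class has at most $m$ elements.

Call a rational $s\in(0,e)$ a \emph{fold} if the places $w=0$ and $w=\infty$ restrict to the same place of the residue field of $v_s|_L$. There are no folds. Indeed, the residue field of that common place would have two embeddings into $k(D)$ as a volume subfield, and both would be isomorphisms. The residues at $0$ and $\infty$ are opposite. So by \eqref{res} we would get an automorphism of $k(D)$ which multiplies $\omega_D$ by a negative rational number.

This has two consequences. First, no interior point is equivalent to $0$ or $e$, because the residue at an end point has only one pole. Second, for rational $s\in(0,e)$ there are no pairs $s^-\sim s^+$ with $s^-<s<s^+$ arbitrarily close to $s$. Otherwise \eqref{slopes} would show that $\ord_0\bar h$ and $\ord_\infty\bar h$ have the same sign for every $h\in L$ with $v_s(h)=0$, and $s$ would be a fold.

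Let $\sigma_1(s)\leq\dots\leq\sigma_m(s)$ be the valuations, with respect to $v_s|_L$, of the roots of the characteristic polynomial of $x$ over $L$. By the Newton polygon, the $\sigma_i$ are continuous and piecewise affine with rational coefficients. For rational $s$ their values form the class of $s$, since $v_{s'}(x)=s'$.

As classes are finite, $\sigma_i$ is not constant on any interval. By the two consequences above, it preserves $\{0,e\}$ and has no interior local extremum, so it is a homeomorphism of $[0,e]$. It is not decreasing, since its fixed point would violate the second consequence. An increasing homeomorphism whose rational orbits are finite is the identity. So every class consists of one point.

Since $t\in L$ is a uniformizer of $v_e$, this proves (1). The divisor $D$ is the only pole of $\Res_{v_e}\Omega$, so $\ord_D$ is the only extension of its restriction to $L_A$. Its residue degree is $1$, by \eqref{res} and the hypothesis. This proves (2).
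\end{proof}

\section{Quartic surfaces versus conjugate quadrics}

In this section $K=K_2$ and $X=X_2$. We first reduce to self-maps. For the lattice theory of K3 surfaces and the Torelli theorem we refer to \cite{Hu}, and for vanishing cycles to \cite[Chapters 2 and 3]{Vo}.

\begin{lemma}\label{self}
If $K(X)$ has a volume subfield of index $m$, then there is a dominant rational map $f:X\dashrightarrow X$ over $K$ with $f^*\omega=a\omega$, where $a\in\bZ$ and $a^2=m$.
\end{lemma}

\begin{proof}
The minimal model $Y$ of the subfield has Kodaira dimension $0$, $p_g=1$ and $q=0$. So it is a K3 surface over $K$. Spread out $X\dashrightarrow Y$ over a Zariski open set of the space of quartics, and take a very general point $u$ of this set. The transcendental lattice of $X_u$ is
\[\Lambda\cong U^2\oplus E_8(-1)^2\oplus\langle-4\rangle .\]
Pull-back maps the transcendental lattice $T(Y_u)$ onto a monodromy invariant sublattice $M\subset\Lambda$ of finite index, and it multiplies the intersection form by $m$.

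The vanishing cycles $\delta$ generate $\Lambda$ and are conjugate up to sign. So $M\cdot\delta=a\bZ$ with $a>0$ independent of $\delta$. Invariance under the reflection $\xi\mapsto\xi+(\xi\cdot\delta)\delta$ gives $a\delta\in M$. Hence $a\Lambda\subset M\subset a\Lambda^\vee$, and
\[T(Y_u)\cong\big(U^2\oplus E_8(-1)^2\oplus\langle-c\rangle\big)(a^2/m),\qquad c\in\{4,1,\tfrac14\}.\]
The left side is even, and its discriminant group is cyclic because $Y_u$ has Picard number one. This forces $a^2=m$ and $c=4$.

So $Y_u$ has degree $4$, and pull-back divided by $a$ is a Hodge isometry $T(Y_u)\to\Lambda$. Up to sign it extends to a Hodge isometry of $H^2$ which matches the polarizations. By the Torelli theorem $Y_u\cong X_u$. Hence $X$ and $Y$ are isomorphic over $\overline K$. The isomorphism is unique, so it is defined over $K$. The resulting self-map acts on $\Lambda$ by $\pm a$, since the only Hodge isometries of a transcendental lattice of odd rank are $\pm1$.
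\end{proof}

We now choose the degeneration. Let $G$ be a quartic form with indeterminate coefficients. Let $k_0$ be the field generated over $\bC$ by these coefficients and one more indeterminate $q$. Put
\[P=z_0^2+qz_1^2+2z_2z_3,\qquad Q=2qz_0z_1+z_2^2-qz_3^2,\qquad E=\{P=Q=0\}.\]
We have $\det(\beta P+\gamma Q)=-q(\beta^4-q^2\gamma^4)$. This has distinct roots, so $E$ is a smooth curve of genus one.

\begin{lemma}\label{period}
No automorphism of $E$ over $k_0$ acts by $-1$ on $H^0(E,K_E)$.
\end{lemma}

\begin{proof}
Such an automorphism is the involution of a $g^1_2$. The lines spanned by the divisors of this $g^1_2$ sweep out a quadric $\beta P+\gamma Q$ defined over $k_0$. This quadric is singular or has a Galois invariant ruling, so its determinant is a square in $k_0$, possibly zero. But $q(\beta^4-q^2\gamma^4)$ has odd $q$-adic valuation for all $(\beta,\gamma)\neq(0,0)$.
\end{proof}

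\begin{theorem}\label{quartic}
The field $K_2(X_2)$ has no proper volume subfield.
\end{theorem}

\begin{proof}
Let $f$ and $a$ be as in Lemma~\ref{self}. We must show that $|a|=1$.

Let $k=k_0(\alpha)$ with $\alpha$ an indeterminate, and let $\sigma$ be the involution $\alpha\mapsto-\alpha$. We use Section~\ref{degen} with
\[A=P+\alpha Q,\qquad B=P-\alpha Q,\qquad\lambda=t,\qquad D=E,\]
in the chart $z_0=1$. The coefficients of $P^2-\alpha^2Q^2-tG$ are algebraically independent over $\bC$ and lie in $k_0(\alpha^2,t)$. So $f$ gives an endomorphism $f^*$ of $F$ over $k(t)$ which commutes with $\sigma$ and satisfies $f^*\Omega=a\Omega$. Note that $\sigma$ exchanges $x$ and $y$.

Put $\tau(s)=v_s(f^*x)$. By Lemma~\ref{poles} we have $v_s\circ f^*=v_{\tau(s)}$ for rational $s$. So $\tau$ is a continuous map $[0,1]\to[0,1]$ whose affine pieces are $js+c$ with $j,c\in\bZ$. Here $j\neq0$, since a valuation has only finitely many extensions. As $f^*$ commutes with $\sigma$, we have $\tau(1-s)=1-\tau(s)$.

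\medskip
\emph{Step 1: the slopes.} Let $s$ and $\tau(s)$ be rational points of $(0,1)$, with denominators $r$ and $r'$. Then $f^*$ embeds the residue field $k(E)(w')$ of $v_{\tau(s)}$ into the residue field $k(E)(w)$ of $v_s$. Since $E$ has genus one, $k(E)$ is mapped into itself, by a morphism $\varphi:E\to E$ over $k$. The only places above $w'=0,\infty$ are the poles $w=0,\infty$. So $w'$ is mapped to a monomial in $w$ with coefficient in $k(E)^*$.

By \eqref{slopes}, $\tau$ is then affine near $s$. If $j$ is its slope, the exponent of the monomial is $jr'/r$. The ramification index is $r/r'$. Writing $\varphi^*\omega_E=\mu\,\omega_E$, we get from \eqref{res}
\begin{equation}\label{mult}
a=\mu j .
\end{equation}
The number $\mu$ is rational and is the multiplier of an endomorphism of the Jacobian of $E$. Hence $\mu\in\bZ$ and $\deg\varphi=\mu^2$. Moreover $\varphi$ is defined over $k_0$, because the components of the scheme ${\rm Hom}(E,E)$ are curves of genus one and $k=k_0(\alpha)$.

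Thus every slope of $\tau$ divides $a$, and the slope changes only where $\tau$ takes the value $0$ or $1$.

\medskip
\emph{Step 2: the midpoint.} We have $\tau(\frac12)=\frac12$. So near $\frac12$ we have $\tau(s)=js+c$ with $j+2c=1$, and $j$ is odd. Put $h=f^*x/(x^jt^c)$. Then
\[h^2=f^*(x^2/t)\big/(x^2/t)^j,\qquad h\,\sigma(h)=f^*g/g^j .\]
By Step 1 and the first equality, the residue $u$ of $h$ at $v_{1/2}$ lies in $k(E)^*$. The second equality gives
\[\varphi^*g=u\,\sigma(u)\,g^j .\]
All zeros and poles of $g$ and $\varphi^*g$ on $E$ are algebraic over $k_0$. At such points $u$ and $\sigma(u)$ have the same order. So $g$ and $\varphi^*g$ have the same divisor modulo $2$.

Modulo $2$, the divisor of $g=G/z_0^4$ is the reduced divisor $\Sigma=E\cap\{G=0\}$ of degree $16$. Since $\varphi$ is \'etale, $\varphi^*\Sigma$ is reduced too. Hence $\varphi^*\Sigma=\Sigma$ and $\deg\varphi=1$. By \eqref{mult} we get $|j|=|a|$, and $a$ is odd.

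\medskip
\emph{Step 3: the next piece.} Assume that $|a|>1$. To the right of $\frac12$, the function $\tau$ stays affine until it reaches $0$ or $1$. This happens at
\[s_1=\frac{(|a|+1)/2}{|a|}<1,\]
and this fraction is in lowest terms. The next piece $j's+c'$ has slope of the opposite sign. Its value at $s_1$ is an integer, so $a$ divides $j'$. By Step 1, $j'$ divides $a$. Therefore $j'=-j$. By \eqref{mult}, one of the two pieces has $\mu=-1$. This contradicts Lemma~\ref{period}.
\end{proof}

\section{Hypersurfaces of higher dimension}

Let $S$ be the space of complex forms of degree $n+2$, and let $X_H$ be the hypersurface of $H\in S$. Fix a small ball $\cN\subset S$ around $z_0\cdots z_{n+1}$. For $H\in\cN$, $z_0=1$ and $|z_1|=\dots=|z_n|=1$, the equation $H=0$ has a unique small root $z_{n+1}$. These roots form an $n$-torus $T_H\subset X_H$, which varies continuously with $H$.

\begin{lemma}\label{PL}
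Let $H\in\cN$ with $X_H$ smooth. No prime divides all the intersection numbers $T_H\cdot\gamma T_H$, where $\gamma$ runs over the monodromy group.
\end{lemma}

\begin{proof}
The smooth members of $\cN$ form a connected set. So we may take $H=\prod z_i-\varepsilon\sum z_i^{n+2}$ with $\varepsilon>0$ small. The points of $X_H$ with positive real coordinates form a sphere, being a level set of a proper convex function of the $\log z_i$. This sphere meets $T_H$ transversally in one point, where $z_0=\dots=z_n=1$. It bounds in $\bP^{n+1}$, so its class is a sum of vanishing cycles.

Hence for each prime $p$ there is a vanishing cycle $\delta$ with $p\nmid T_H\cdot\delta$. Its Picard--Lefschetz transformation $\gamma$ satisfies $T_H\cdot\gamma T_H-T_H\cdot T_H=\pm(T_H\cdot\delta)^2$.
\end{proof}

\begin{theorem}\label{induction}
Let $n\geq3$. If $K_{n-1}(X_{n-1})$ has no proper volume subfield, then neither has $K_n(X_n)$. The same holds with $\overline K_{n-1}$ and $\overline K_n$ in place of $K_{n-1}$ and $K_n$.
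\end{theorem}

\begin{proof}
Spread out a volume subfield of index $m$. We get a finite \'etale cover $U'\to U$ of a Zariski open set $U\subset S$, and a family of rational maps $f_u:X_H\dashrightarrow Y_u$ of degree $m$ between smooth projective varieties, for $u\in U'$ over $H\in U$. In the first case $U'=U$. After shrinking $U$, the graphs induce maps of local systems on $U'$,
\[f_*:H_n(X_H,\bZ)\to H_n(Y_u,\bZ),\qquad f^!:H_n(Y_u,\bZ)\to H_n(X_H,\bZ),\]
which are adjoint for the intersection forms.

Call a class $\xi$ \emph{saturated for $u$} if $\xi=f^!\xi'$ and $f_*\xi=m\xi'$ for some $\xi'$. For two such classes, $\xi_1\cdot\xi_2=\xi_1'\cdot f_*\xi_2$ is divisible by $m$.

We shall find $H\in\cN\cap U$ such that $T_H$ is saturated for \emph{every} $u$ over $H$. Since $\pi_1(U)$ permutes these points $u$ and surjects onto the monodromy group, every $\gamma T_H$ is then saturated for every $u$. Lemma~\ref{PL} then gives $m=1$.

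\medskip
\emph{Step 1: the degeneration.} Take $A=z_{n+1}$, and let $B$ and $G$ have indeterminate coefficients. Let $k$ be the field of these coefficients in the first case, and its algebraic closure in the second. Then $D=(X_{n-1})_k$. By Lemma~\ref{rigid} it satisfies the hypotheses of Proposition~\ref{total}.

Pull back $U'\to U$ to the line $\lambda\mapsto AB-\lambda G$ and take the smooth completion. Its points over $\lambda=0$ give finitely many pointed curves $(\Delta,o)$, and we apply Proposition~\ref{total} to each of them.

By part (1) of that proposition, the maps $f_u$ extend to a finite \'etale map $\cX^\circ\to\cY^\circ$ of degree $m$ between smooth families over $\Delta$. Here $\cX^\circ$ is open in $\cX$, and its special fiber $V^\circ$ is dense in $V_A\setminus D$.

By part (2), the map on $V^\circ$ extends over a dense open set $D^\circ\subset D$, to a partial compactification of the target. After shrinking, it maps $D^\circ$ isomorphically onto a smooth divisor, and it is $z\mapsto z^m$ in the normal direction. Hence the tube in $V^\circ$ over any $(n-1)$-cycle of $D^\circ$ is homologous to the full inverse image of the tube over its image.

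These statements remain true when $(B,G)$ is specialized to a general complex pair. We may take $D^\circ=D\setminus\{R=0\}$ for all the curves $(\Delta,o)$ at once, where $R$ is a polynomial in $z$ and in the coefficients of $B$ and $G$.

\medskip
\emph{Step 2: a torus in $D^\circ$.} Take $B=z_0\cdots z_n+\varepsilon B_1$, with $(B_1,G)$ general. In the chart $z_0=1$, one branch of $D$ expresses $z_n$ as a power series in $\varepsilon$ without constant term. Its coefficients are Laurent polynomials in $z_1,\dots,z_{n-1}$. On this branch $R$ becomes a non-zero power series with coefficients of the same kind.

Choose radii $\rho_i$ such that the leading coefficient of this series has no zero on $\{|z_i|=\rho_i,\ 1\leq i<n\}$. For small $\varepsilon\neq0$, the branch over this set is an $(n-1)$-torus in $D^\circ$. Let $\xi$ be the tube over it. In $V_A\setminus D$, the cycle $\xi$ is homologous to $\{|z_i|=\rho_i,\ |z_n|=1\}$, and hence to $T_{AB}$.

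\medskip
\emph{Step 3: conclusion.} By Step 1, $\xi$ is represented by the full inverse image of a cycle $\xi'$ in the special fiber of $\cY^\circ$. Move $\xi'$ to the nearby fibers of $\cY^\circ$, and take its inverse image in $\cX^\circ$. We obtain a saturated class in $X_H$, where $H=AB-\lambda G$ and $\lambda\neq0$ is small. This class is $T_H$, because $\cX\to\Delta$ is smooth along $V_A\setminus D$. Every point $u$ over $H$ is close to one of the points $o$. So $T_H$ is saturated for every $u$.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}\,(1) and of Theorem~\ref{reduction}]
By Theorems~\ref{quartic} and~\ref{induction}, $K_n(X_n)$ has no proper volume subfield for any $n\geq2$. Lemma~\ref{rigid} and Proposition~\ref{RC} now give Theorem~\ref{main}\,(1).

A very general complex hypersurface is identified with $(X_n)_{\overline K_n}$ by an isomorphism of fields $\bC\cong\overline K_n$. A volume subfield has $p_g>0$, so it is not rational. Theorem~\ref{reduction} therefore follows from the second part of Theorem~\ref{induction} and from Proposition~\ref{RC}.
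\end{proof}

\begin{proof}[Proof of Corollary~\ref{points}]
A point over $K_n(X_n)$ is a rational self-map over $K_n$. If it is dominant, it is birational, hence the identity. Otherwise a resolution $Y$ of its image is rationally connected of dimension $<n$, so $\chi(\cO_Y)=1$. By Riemann--Roch, $Y$ has a zero-cycle whose degree is the denominator of the Todd polynomial. This number divides $2$ if $n=2$, and in general has only prime factors $\leq n$. But every zero-cycle on $X_n$ has degree divisible by $n+2$, because the universal hypersurface is a vector bundle over $\bP^{n+1}$.
\end{proof}

We turn to Theorem~\ref{main}\,(2). Let $X$ be defined by $H(t)=\sum_{j=0}^bt^jH_j$. Let $X_t$ be the fibers of $X\to\bP^1$ and let $\Phi$ be their class, so that $K_X=(b-2)\Phi$. We use two consequences of generality.
\begin{enumerate}
\item[(i)] Every fiber has at most one singular point, and it is a node.
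\item[(ii)] A very general fiber is not birational to any other smooth fiber.
\end{enumerate}
Indeed, the forms with worse singularities have codimension $\geq2$ in $S$, and so do the forms projectively equivalent to a given one. Moreover $H(t)$ and $H(t')$ can be prescribed independently for $t\neq t'$.

\begin{lemma}\label{pencil}
Every field $L$ with $\bC(t)\subset L\subsetneq\bC(X)$ is geometrically rationally connected over $\bC(t)$.
\end{lemma}

\begin{proof}
We may replace the coefficients of the $H_j$ by indeterminates, and $\bC$ by the algebraic closure $k_1$ of the field they generate. The form $H(t)$ embeds $K_n$ into $k_1(t)$. By Theorem~\ref{main}\,(1), it suffices to show that $K_n$ is algebraically closed in $k_1(t)$.

A finite extension of $K_n$ inside $k_1(t)$ gives an irreducible cover of $S\times{\mathbb A}^1$ which has a rational section over the graph of $H(t)$. After the automorphism $(H,t)\mapsto(H-\sum_{j\geq2}t^jH_j,\,t)$, this graph becomes a geometric generic line. By Bertini's theorem the cover stays irreducible over it. So the cover has degree one.
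\end{proof}

\begin{lemma}\label{noCY}
There is no generically finite dominant rational map from $X$ to a terminal projective variety $Y$ with torsion canonical class.
\end{lemma}

\begin{proof}
Suppose there is one, and put $N=n+1$. A generator of $H^0(Y,rK_Y)$ pulls back to a section of $rK_X$. In a suitable coordinate $t$, this section is $\theta^r$, where
\[\theta=\psi\,\omega\wedge dt,\qquad\psi=\prod_i(t-c_i)^{\varepsilon_i},\qquad\varepsilon_i\in\bQ_{>0},\quad\sum_i\varepsilon_i=b-2>0,\]
and the $c_i$ are distinct. Let $C$ be the curve with function field $\bC(t,\psi)$. Let $Z$ be a resolution of $X\times_{\bP^1}C$ which does not change the general fiber.

The variety $Z$ dominates the index one cover of $Y$. That cover has $p_g=1$, and its canonical form pulls back to $\theta$. Push-forward to a resolution of it, followed by pull-back and division by the degree, gives an endomorphism $\Pi$ of the Hodge structure $H^N(Z,\bQ)$ with
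\[\Pi\theta=\theta,\qquad\Pi(H^{N,0})=\bC\theta .\]

Let $\rho$ be a rational function on $\bP^1$ with at most simple poles at the $c_i$ and no other pole. By (i) the form $\rho\theta$ is square integrable, so it is holomorphic on $Z$. In particular $\Pi(\theta/(t-c_1))=a\theta$ for some $a\in\bC$. Put
\[\ell=1-a(t-c_1),\qquad\theta'=\frac{\ell}{t-c_1}\,\theta,\qquad\text{so that }\ \Pi\theta'=0 .\]

Since $X$ is very general, we may assume that all these data vary over a base which is \'etale over the space of equations $H(t)$. Then $\Pi$ is flat for the Gauss--Manin connection $\nabla$. For $G\in S$ consider the tangent vectors $\xi=\ell G$ and $\xi'=(t-c_1)G$ at our point. We take $G$ in the subspace, of codimension at most one, where $\partial_{\xi'}c_1=0$.

Let $Z^\circ$ be the complement in $Z$ of the singular fibers and of the fibers over the $c_i$ and $\infty$. On $Z^\circ$ we have $\omega\wedge dt=\Res(\Theta\wedge dt/H)$, where $\Theta$ is the standard form on $\bP^{n+1}$. We differentiate periods under the integral sign. The terms with denominator $H^2$ in $\nabla_{\xi'}\theta'$ and $\nabla_\xi\theta$ are both $-\psi\ell G/H^2$. So in $H^N(Z^\circ)$ we get
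\begin{equation}\label{GM}
\nabla_{\xi'}\theta'-\nabla_\xi\theta=\rho\,\theta,\qquad
\rho=\frac1\psi\Big(\partial_{\xi'}\frac{\psi\ell}{t-c_1}-\partial_\xi\psi\Big).
\end{equation}
Since $\partial_{\xi'}c_1=0$, the function $\rho$ has at most simple poles at the $c_i$ and no other pole. Hence $\rho\theta\in H^{N,0}(Z)$.

The kernel of $H^N(Z)\to H^N(Z^\circ)$ is a subvariation of Hodge structure without $(N,0)$ part. A complementary subvariation contains $H^{N,0}$, and therefore contains all terms of \eqref{GM}. So \eqref{GM} holds in $H^N(Z)$. Applying $\Pi$ we find $\nabla_\xi\theta\in H^{N,0}$. This means that the Kodaira--Spencer class of $\xi$ has zero contraction with $\theta$ in $H^1(Z,\Omega_Z^{N-1})$.

The form $\theta$ has no zero along a general fiber $X_t$. So this class restricts to zero in $H^1(X_t,T_Z|_{X_t})$. The restriction is the image of the Kodaira--Spencer class of $\ell(t)G$ under the map $H^1(T_{X_t})\to H^1(T_Z|_{X_t})$, whose kernel has dimension at most one. It follows that the Kodaira--Spencer map $S\to H^1(T_{X_t})$ has rank at most $2$. Its rank is at least $19$, a contradiction.
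\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
By (a) we may assume that $p=\dim Y>0$ and that $K_Y$ is pseudo-effective. We must show that $f$ is birational. Resolve it by $\pi:\tilde X\to X$ and $\tilde f:\tilde X\to Y$, and put $L=\bC(Y)$.

Suppose first that $p\leq n$. Since $q(X)=0$ we have $p\geq2$. The pseudo-effective line bundle $\pi_*\tilde f^*K_Y\subset\Omega_X^p$ restricts to $\cO(j)$ with $j\geq0$ on a very general fiber. So the middle term of
\[0\to\Omega^{p-1}_{X_t}\to\Omega^p_X|_{X_t}\to\Omega^p_{X_t}\to0\]
has a non-zero section. This forces $p=n$, and the coboundary of $\omega$ must vanish. That is impossible, since the Kodaira--Spencer class of the family $X_t$ is not zero.

Hence $f$ has finite degree $m$, and $K_{\tilde X}-\tilde f^*K_Y$ is effective. Put $P=P_\sigma(\tilde f^*K_Y)$. We have $P_\sigma(K_{\tilde X})\equiv(b-2)\Phi$, so (b) gives
\[(b-2)\Phi\equiv P+M,\qquad M\geq0 .\]
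Restrict to a very general complete intersection surface in $\tilde X$, on which $P$ is nef. There we get $M\cdot\Phi=0$ and $M^2=P^2\geq0$. By Zariski's lemma, $M$ is a combination of full fibers. So $P\equiv c\,\Phi$ with $c\geq0$. By (b), (c) and Lemma~\ref{noCY} we have $c>0$.

It follows that $m\tilde f^*K_Y-c\,\tilde f^*\tilde f_*\Phi$ is numerically equivalent to an effective divisor. Let $\Gamma$ be a general complete intersection curve in a general fiber of $X$. Then $\tilde f^*K_Y\cdot\Gamma\leq K_{\tilde X}\cdot\Gamma=0$, and hence $\tilde f^*\tilde f_*\Phi\cdot\Gamma=0$. So for every $t_0\in\bC$, the norm of $t-t_0$ from $\bC(X)$ to $L$ has only vertical zeros and poles on $X$, and it lies in $\bC(t)$. Thus the characteristic polynomial of $t$ over $L$ has its coefficients in $L\cap\bC(t)$. By L\"uroth's theorem $L\cap\bC(t)=\bC(u)$, with $u$ non-constant.

The field $L(t)$ is finite over $L$, so it is not uniruled. By Lemma~\ref{pencil} it equals $\bC(X)$. Since $\bC(t)$ is algebraically closed in $\bC(X)$, the field $\bC(u)$ is algebraically closed in $L$. Therefore
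\[\bC(X)=L\otimes_{\bC(u)}\bC(t).\]
So general fibers $X_t$ and $X_{t'}$ with $u(t)=u(t')$ are birational. By (ii), $u$ has degree one. Hence $L=\bC(X)$.
\end{proof}

\end{document}
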